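\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\Dsg}{\mathsf{D}_{\mathrm{Sg}}}
\newcommand{\upsi}{\underline{\psi}}
\newcommand{\uphi}{\underline{\phi}}
\DeclareMathOperator{\modu}{\mathsf{mod}}
\DeclareMathOperator{\strel}{\mathsf{strel}}
\DeclareMathOperator{\stmod}{\mathsf{stmod}}
\DeclareMathOperator{\sGproj}{\underline{\mathrm{Gproj}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\thick}{thick}
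\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\id}{id}

\title[Comparison theorems for relative stable categories]{Short proofs of the comparison theorems for relative stable categories of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent Baland and Stevenson proved that the ordinary and relative stable categories of a finite group over a self-injective ring have a common Verdier quotient. We give a short proof, in which the comparison functor is inverted using only the fact that it reflects isomorphisms and the universal property of localisation. For coefficients of finite global dimension we deduce Poulton's semi-orthogonal decomposition from a single dimension shifting argument, without using Gorenstein homological algebra.
\end{abstract}

\maketitle

\section{Introduction}

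Let $G$ be a finite group and $R$ a commutative noetherian ring. There are two natural ways of producing a triangulated category from the finitely generated $RG$-modules. Discarding the perfect complexes from the bounded derived category gives the singularity category $\Dsg(RG)$, which for self-injective $R$ is the ordinary stable category $\stmod RG$. Discarding the maps which factor through modules induced along $\iota\colon R\to RG$ gives the relative stable category $\strel RG$, studied by Benson, Iyengar, and Krause \cite{BIK}. Over a field the two constructions agree, but in general they do not.

In \cite{BS} Baland and Stevenson compare the two for self-injective and for regular coefficients. The purpose of this note is to simplify the proofs. Our main concern is their theorem for self-injective coefficients, \cite[Theorem~3.4]{BS}.

\begin{thm*}[\ref{thm_comparison}]
Suppose that $R$ is Gorenstein of dimension zero. Put
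\[
\mcK=\thick_{\stmod RG}(\iota^*V \mid V\in\modu R)
\]
and write $\mcK'$ for the full subcategory of $\strel RG$ on the objects of $\mcK$. Then $\mcK'$ is thick, and the identity functor of $\modu RG$ induces an equivalence of triangulated categories
\[
\phi\colon(\strel RG)/\mcK'\longrightarrow(\stmod RG)/\mcK.
\]
\end{thm*}

The proof in \cite{BS} begins by checking that $\strel RG\to(\stmod RG)/\mcK$ is exact. It then compares the cones in the two triangulations by means of a homotopy bicartesian square, verifies the closure properties which make $\mcK'$ thick, and proves faithfulness and fullness by working with fractions. We keep the first step and dispense with all the others. The subcategory $\mcK'$ is thick because it is a kernel. The functor $\phi$ kills no non-zero object, so it reflects isomorphisms, and this is exactly what the universal property of $(\stmod RG)/\mcK$ requires in order to supply an inverse.

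The closest subsequent work is that of Balmer and Stevenson \cite{BalS}, who prove a general form of the theorem for relative stable categories of triangulated categories. They reach it through Beligiannis' proper classes of triangles and an analysis of the thick subcategories of the relative stable category. The point of view that the equivalence is induced by the non-exact projection $\stmod RG\to\strel RG$ is found in their paper, and our inverse to $\phi$ is this induced functor. However, we need no prior information on what the projection does to cones or to thick subcategories. What replaces it is an instance of the well-known orthogonality between localisations and conservative functors \cite{nLab}, which takes two lines to check in the case at hand.

We also treat the second theorem of \cite{BS}, which is credited there to Poulton (see \cite{Poulton} and \cite[Theorem~4.13, Corollary~4.15]{BS}).

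\begin{thm*}[\ref{thm_adjoint}]
Suppose that $R$ has finite global dimension. The canonical functor $\upsi\colon\strel RG\to\Dsg(RG)$ has a fully faithful left adjoint $\uphi$, giving a semi-orthogonal decomposition
\[
\xymatrix{
\Dsg(RG) \ar@<0.75ex>[r]^-{\uphi} & \strel RG \ar@<0.75ex>[l]^-{\upsi} \ar@<0.75ex>[r]^-{j^*} & \strel_{\mathrm{fpd}}RG \ar@<0.75ex>[l]^-{j_*}
}
\]
in which $j_*$ is the inclusion of the modules of finite projective dimension over $RG$.
\end{thm*}

Here the proof in \cite{BS} identifies the Gorenstein projective modules by induction on the dimension of $R$, and then invokes Buchweitz's equivalence and the existence of Gorenstein projective precovers. We use none of these. Instead we compute the maps in $\Dsg(RG)$ out of an $R$-projective module and read off the adjunction. The computation is of a kind which goes back to Buchweitz \cite{Buchweitz} and Orlov \cite[Proposition~1.21]{Orlov}, and we give it in full.

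Section~\ref{sec_prelims} contains the definitions and one standard lemma. The two theorems are proved in Sections~\ref{sec_selfinjective} and~\ref{sec_regular}, which are independent of one another.

\section{Preliminaries}\label{sec_prelims}

All modules are finitely generated. We write $\iota_*$ for restriction along $\iota\colon R\to RG$, and $\iota^*=RG\otimes_R-$ and $\iota^!=\Hom_R(RG,-)$ for its left and right adjoints. As $G$ is finite we have $\iota^*\cong\iota^!$.

\subsection{The relative stable category}

The short exact sequences which split over $R$ make $\modu RG$ into a Frobenius category \cite{BIK}. Its projective-injective objects, called \emph{weakly projective}, are the summands of the modules $\iota^*V$ with $V\in\modu R$. Factoring out the maps which pass through them gives $\strel RG$.

Let us spell out the usual triangulation (cf.\ \cite[Chapter~I.2]{Happel}). Put $IL=\iota^!\iota_*L$. The unit of adjunction gives an $R$-split sequence, functorial in $L$,
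\[
\xi_L\colon\quad 0\longrightarrow L\stackrel{\eta_L}{\longrightarrow} IL\longrightarrow\Omega_s^{-1}L\longrightarrow0,
\]
and $\Omega_s^{-1}$ is the suspension. If $\xi\colon 0\to L\to M\to N\to0$ is $R$-split then $\eta_L$ extends to $M$, giving a morphism of sequences $\xi\to\xi_L$ which is the identity on $L$. Calling its last component $h$, the distinguished triangles are, up to isomorphism, the diagrams
\begin{equation}\label{eq_triangle}
L\longrightarrow M\longrightarrow N\stackrel{h}{\longrightarrow}\Omega_s^{-1}L.
\end{equation}
If $R$ is self-injective then so is $RG\cong\iota^!R$, and $\stmod RG$ is triangulated in the same way, using all short exact sequences and embeddings into injective modules.

\subsection{Verdier quotients and exact functors}

Let $\mcK$ be a thick subcategory of an essentially small triangulated category $\mcT$. The quotient functor $\pi\colon\mcT\to\mcT/\mcK$ is exact, is the identity on objects, and has kernel $\mcK$. An exact functor killing $\mcK$ induces an exact functor on $\mcT/\mcK$. Moreover, $\pi$ is a localisation of ordinary categories: \emph{any} functor on $\mcT$, exact or not, which inverts the maps with cone in $\mcK$ factors uniquely through $\pi$. For all of this see \cite[Section~2.1]{Neeman}.

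\begin{defn}
A \emph{$\delta$-functor} $F\colon\modu RG\to\mcT$ is an additive functor together with, for each short exact sequence $\xi\colon0\to L\to M\to N\to0$, a map $\delta_\xi\colon FN\to\Sigma FL$ which is natural in $\xi$ and completes $FL\to FM\to FN$ to a distinguished triangle.
\end{defn}

\begin{ex}\label{ex_delta}
The canonical functor to $\Db(\modu RG)$ is a $\delta$-functor. For self-injective $R$ so is the canonical functor to $\stmod RG$. Naturality holds here because two morphisms from $\xi$ to a sequence $0\to L'\to E\to\Sigma L'\to0$ with $E$ injective, which agree on the left term, differ on the right term by a map factoring through $E$. A $\delta$-functor followed by a Verdier quotient is again a $\delta$-functor.
\end{ex}

The next lemma is standard; see for instance \cite[Lemma~2.5]{Chen}.

\begin{lem}\label{lem_exact}
A $\delta$-functor $F\colon\modu RG\to\mcT$ which kills every $\iota^*V$ induces an exact functor $\strel RG\to\mcT$.
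\end{lem}
\begin{proof}
Being additive, $F$ factors through $\strel RG$. The map $\delta_{\xi_L}\colon F\Omega_s^{-1}L\to\Sigma FL$ is natural in $L$, and is invertible since $F(IL)=0$. Naturality of $\delta$ for $\xi\to\xi_L$ gives $\delta_{\xi_L}\circ F(h)=\delta_\xi$, so the image of \eqref{eq_triangle} is distinguished.
\end{proof}

\section{The common quotient for self-injective coefficients}\label{sec_selfinjective}

In this section $R$ is Gorenstein of dimension zero, that is, artinian and self-injective. It costs nothing to allow a larger subcategory $\mcK$ than the one in the introduction.

\begin{thm}\label{thm_comparison}
Let $\mcK$ be a thick subcategory of $\stmod RG$ containing $\iota^*V$ for all $V\in\modu R$, and let $\mcK'$ be the full subcategory of $\strel RG$ on the objects of $\mcK$. Then $\mcK'$ is thick, and the identity functor of $\modu RG$ induces an exact functor
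\[
\phi\colon(\strel RG)/\mcK'\longrightarrow(\stmod RG)/\mcK
\]
which is an isomorphism of categories. In particular, $\phi$ is an equivalence of triangulated categories.
\end{thm}
\begin{proof}
By Example~\ref{ex_delta} and Lemma~\ref{lem_exact}, the identity of $\modu RG$ induces an exact functor $\strel RG\to(\stmod RG)/\mcK$. Its kernel is $\mcK'$. Hence $\mcK'$ is thick, and we obtain an exact functor $\phi$ which kills no non-zero object. Since a map is invertible precisely when its cone is zero, $\phi$ reflects isomorphisms.

Projective modules are weakly projective, so the identity of $\modu RG$ also induces a full functor $p\colon\stmod RG\to\strel RG$. With $\pi$ and $\pi'$ the quotient functors, the square
\[
\xymatrix@C=3em{
\stmod RG \ar[r]^-{p} \ar[d]_-{\pi} & \strel RG \ar[d]^-{\pi'}\\
(\stmod RG)/\mcK & (\strel RG)/\mcK' \ar[l]_-{\phi}
}
\]
commutes by construction: $\phi\pi'p=\pi$. As $\phi$ reflects isomorphisms, $\pi'p$ inverts every map that $\pi$ inverts. Thus $\pi'p=\theta\pi$ for some functor $\theta$, and
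\[
(\phi\theta)\pi=\phi\pi'p=\pi,\qquad(\theta\phi)\pi'p=\theta\pi=\pi'p.
\]
We may cancel $p$ on the right because it is surjective on objects and on maps, and we may cancel $\pi$ and $\pi'$ because they are localisations. Therefore $\phi\theta=\id$ and $\theta\phi=\id$.
\end{proof}

\begin{rem}
The comparison of cones in \cite[Lemma~3.2]{BS}, on which the original proof rests, now comes out as a consequence. Indeed, $\pi$ and $\pi'p$ invert the same maps, so the ordinary cone of a homomorphism lies in $\mcK$ if and only if its relative cone lies in $\mcK'$.
\end{rem}

\section{A left adjoint for regular coefficients}\label{sec_regular}

Now let $R$ have finite global dimension $d$. We abbreviate $\Db(\modu RG)$ to $\Db$, so that $\Dsg=\Dsg(RG)$ is the quotient of $\Db$ by the perfect complexes. The functor $\iota^*$ is exact and preserves projectives, so each $\iota^*V$ is perfect. Lemma~\ref{lem_exact} therefore gives an exact functor
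\[
\upsi\colon\strel RG\longrightarrow\Dsg(RG).
\]
Its kernel is the full subcategory $\strel_{\mathrm{fpd}}RG$ of modules of finite projective dimension.

By a \emph{lattice} we mean an $RG$-module which is projective over $R$. If $A$ is a lattice then $IA\cong\iota^*\iota_*A$ is a projective $RG$-module and, since $\xi_A$ is $R$-split, $\Omega_s^{-1}A$ is again a lattice.

\begin{lem}\label{lem_lattice}
For a lattice $A$ and any $M\in\modu RG$, the functor $\upsi$ induces a bijection
\[
\Hom_{\strel RG}(A,M)\longrightarrow\Hom_{\Dsg}(A,M).
\]
\end{lem}
\begin{proof}
Put $A_n=\Omega_s^{-n}A$. For $n\geq1$ the connecting maps of $\xi_{A_0},\dots,\xi_{A_{n-1}}$ compose to a map $t_n\colon\Sigma^{-n}A_n\to A$ in $\Db$. The middle terms of these sequences are projective. Hence $t_n$ is invertible in $\Dsg$ and, by dimension shifting, $f\mapsto ft_n$ gives an isomorphism
\begin{equation}\label{eq_shift}
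\Hom_{\strel RG}(A,M)\cong\Ext^1_{RG}(A_1,M)\cong\Ext^n_{RG}(A_n,M)=\Hom_{\Db}(\Sigma^{-n}A_n,M).
\end{equation}
In the first step we have used that a map out of $A$ vanishes in $\strel RG$ exactly when it factors through $\eta_A$.

Next, $RG\cong\iota^!R$ gives $\Ext^i_{RG}(A_n,RG)\cong\Ext^i_R(\iota_*A_n,R)=0$ for $i>0$. So there are no non-zero maps in $\Db$ from $\Sigma^{-n}A_n$ to a bounded complex of projectives lying in cohomological degrees less than $n$. Thus for each perfect complex $P$,
\begin{equation}\label{eq_vanish}
\Hom_{\Db}(\Sigma^{-n}A_n,P)=0\quad\text{for }n\gg0.
\end{equation}

If a homomorphism $f\colon A\to M$ vanishes in $\Dsg$ then it factors through a perfect complex. Hence $ft_n=0$ for large $n$ by \eqref{eq_vanish}, and $f$ vanishes in $\strel RG$ by \eqref{eq_shift}. This proves injectivity.

Any map $A\to M$ in $\Dsg$ has the form $s^{-1}g$, where $g\colon A\to Y$ and $s\colon M\to Y$ are maps in $\Db$ and $\cone(s)$ is perfect. By \eqref{eq_vanish}, applied to $\cone(s)$, the map $gt_n$ factors through $s$ for large $n$. By \eqref{eq_shift} we can then write $gt_n=sft_n$ for a homomorphism $f\colon A\to M$. Cancelling $t_n$ in $\Dsg$ gives $s^{-1}g=f$, which proves surjectivity.
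\end{proof}

\begin{thm}\label{thm_adjoint}
The functor $\upsi$ has a fully faithful exact left adjoint $\uphi$. The essential image of $\uphi$ and $\strel_{\mathrm{fpd}}RG$ form a semi-orthogonal decomposition of $\strel RG$: there are no non-zero maps from the former to the latter, and every $M$ lies in a distinguished triangle
\[
\uphi\,\upsi M\longrightarrow M\longrightarrow j_*j^*M\longrightarrow\Omega_s^{-1}\uphi\,\upsi M,
\]
where $j^*$ is left adjoint to the inclusion $j_*$ of $\strel_{\mathrm{fpd}}RG$.
\end{thm}
\begin{proof}
Given $X\in\Dsg$, choose a quasi-isomorphic bounded above complex $P$ of finitely generated projectives, and put $B=\coker(P^{-n-1}\to P^{-n})$ with $n\gg0$. Then $B$ is a $d$th syzygy over $R$, hence a lattice, and brutal truncation gives $X\cong\Sigma^nB$ in $\Dsg$. So $X\cong\upsi A$ for the lattice $A=\Omega_s^{-n}B$. By Lemma~\ref{lem_lattice},
\[
\Hom_{\strel RG}(A,-)\cong\Hom_{\Dsg}(X,\upsi(-)).
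\]
Thus $\upsi$ has a left adjoint with $\uphi X=A$, and the unit is the isomorphism $X\cong\upsi A$. It follows that $\uphi$ is fully faithful. It is exact, as is any adjoint of an exact functor \cite[Lemma~5.3.6]{Neeman}.

By adjunction there are no non-zero maps from the image of $\uphi$ to $\ker\upsi=\strel_{\mathrm{fpd}}RG$. As the unit is invertible, $\upsi$ inverts the counit $\uphi\,\upsi M\to M$, so its cone $L$ lies in $\strel_{\mathrm{fpd}}RG$. The orthogonality just noted shows that every map from $M$ to an object of $\strel_{\mathrm{fpd}}RG$ factors uniquely through $M\to L$. Hence $j^*M=L$ defines the required left adjoint.
\end{proof}

\begin{rem}
These are the functors of \cite{BS}, where $\Dsg(RG)$ is identified with the stable category $\sGproj RG$ of Gorenstein projective modules, that is, of syzygies in acyclic complexes of projectives. Such a module is a $d$th syzygy over $R$ and so is a lattice. Conversely, a lattice $A$ is Gorenstein projective, as one sees by splicing a projective resolution with $IA\to I\Omega_s^{-1}A\to\cdots$. Since $IA$ is projective, a map out of $A$ vanishes in $\strel RG$ if and only if it factors through a projective. So $\sGproj RG$ is the full subcategory of lattices in $\strel RG$. We have shown above that $\upsi$ restricts to an equivalence on this subcategory, which recovers Buchweitz's theorem for $RG$, and under this equivalence $\uphi$ is the inclusion.
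\end{rem}

\end{document}
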